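\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,booktabs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bla}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bka}{\bm{\kappa}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\AH}{\widehat{\mathscr{H}}}
\newcommand{\AS}{\widehat{\mathfrak{S}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfs}{\mathsf{s}}
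\newcommand{\sft}{\mathsf{t}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Murnaghan--Nakayama rule of arbitrary slope]{A Murnaghan--Nakayama rule of arbitrary slope for the cyclotomic Hecke algebra and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Liu gave a Murnaghan--Nakayama rule for the cyclotomic Hecke algebra $\HH_{m,n}$ on Shoji's standard elements. We show that it is the slope zero case of a rule in which every cycle carries an arbitrary winding number. Each weight is still a signed monomial times a power of $1-q^{-2}$, and it is read off from a quotient of the skew diagram.

There are three applications. The rule evaluates the irreducible characters on all minimal length elements of the extended affine symmetric group. The elements it covers include an integral basis of the cocenter of $\HH_{m,n}$, so it yields a character table that remains valid under every specialization of the parameters. Finally, we factor the determinant of this table.
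\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Murnaghan--Nakayama rule computes a character of $\mathfrak S_n$ by removing one ribbon for each cycle of a permutation. In Ram's version \cite{Ram1} for the Hecke algebra of type $A$, the ribbons may be disconnected. Two extensions to the cyclotomic Hecke algebra $\HH_{m,n}$ of Ariki and Koike \cite{AK} are known.

Halverson and Ram \cite[Theorems 2.15 and 2.17]{HR} treat products of blocks $X_1^aT_1\cdots T_{k-1}$, where $X_1$ is the first Jucys--Murphy element of the block and $0\le a<m$. For $a\ge2$ their weights are alternating sums of symmetric functions in the contents of the corners of a diagram. Jing and Liu \cite[Corollary 3.4]{JL} use the blocks $\xi_k^cT_{k-1}\cdots T_1$ of Shoji \cite{Sho} and obtain weights that are single products. Further formulas on Shoji's elements appear in \cite{JL2,Zha}. Shoji's generators $\xi_p$, however, are defined only after denominators are introduced, so these elements are not available for all values of the parameters.

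For a Weyl group, the character table of the Hecke algebra is taken on class representatives of minimal length, which span the cocenter integrally \cite{GP}. He and Nie \cite{HN} extended this theory to affine Weyl groups; see also \cite{HN2,CH}. Gorsky and Negu\c t \cite{GN} describe the resulting basis in type $A$ by convex lattice paths. Hu and Shi \cite{HS} proved that the cocenter of $\HH_{m,n}$ is free on minimal length elements of $G(m,1,n)$. This cocenter carries an action of the elliptic Hall algebra \cite{MoS}, related to the skein algebra of the torus \cite{MS}, and it has recently been identified with a $K$-group \cite{HMSW}.

\subsection{Aims}
We seek a rule that contains that of Jing and Liu, keeps its product weights, and applies to integral bases of both the affine and the cyclotomic cocenter. To this end we attach to a cycle of length $k$ a winding number $d\in\ZZ$ and call $d/k$ its \emph{slope}. Shoji's cycles have slope zero. Our second aim is to use the rule to study the integral character table of $\HH_{m,n}$.

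\subsection{Main results}
For $k\ge1$, $d\in\ZZ$ and $c\ge0$, put $g=\gcd(k,d)$, $e=k/g$ and
\[
E^c_{k,d}=\xi_g^{\,c}\;T_{g-1}\cdots T_1\,(T_{k-1}\cdots T_1X_1)^d .
\]
The superscript is omitted when $c=0$. If $h$ is a word on $n-k$ strands, then $h\otimes E^c_{k,d}$ means $h$ times a copy of $E^c_{k,d}$ with all indices raised by $n-k$.

An \emph{$e$-fold generalized multi-ribbon} is a skew multipartition that can be removed by $e$-ribbons and whose $e$-quotient contains no $2\times2$ block. Its sign $\sgn_e$, the statistics $cc_e$ and $ht_e$ of its quotient, and the product $\res$ of the residues of its boxes are defined in Section \ref{ss:comb}. If $s$ is the index of its last nonempty component, set
\begin{equation}\label{e:wt}
\wt^c_{k,d}(\bla/\bnu)=\sgn_e(\bla/\bnu)\,\res(\bla/\bnu)^{d/k}\,u_s^c\,q^{g-1}
(1-q^{-2})^{cc_e(\bla/\bnu)-1}(-q^{-2})^{ht_e(\bla/\bnu)} .
\end{equation}

\begin{mainthm}[Theorem \ref{t:MN}]\label{t:A}
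Let $\bla$ be an $m$-multipartition of $n$, and let $h$ be any word in the $T_p^{\pm1},X_p^{\pm1},\xi_p$ on $n-k$ strands. Then
\[
\chi^{\bla}(h\otimes E^c_{k,d})=\sum_{\bnu}\wt^c_{k,d}(\bla/\bnu)\,\chi^{\bnu}(h),
\]
summed over all $\bnu$ such that $\bla/\bnu$ is an $e$-fold generalized multi-ribbon with $k$ boxes.
\end{mainthm}

Table \ref{tab} lists some special cases. The first line is the main theorem of \cite{JL}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Cycles & Diagrams removed & Reference\\ \midrule
$d=0$ & generalized multi-ribbons & \cite{JL}\\
$d=1$, $c=0$ & connected ribbons & \cite{HR}\\
$\gcd(k,d)=1$ & connected ribbons & Section \ref{ss:coprime}\\
all $k,d,c$ & $e$-fold generalized multi-ribbons & Theorem \ref{t:A}\\ \bottomrule
\end{tabular}
\medskip
\caption{Cases of the rule}\label{tab}
\end{table}

A conjugacy class of the extended affine symmetric group $\AS_n$ is determined by the lengths and winding numbers of its cycles. The first application evaluates the characters on the He--Nie basis.

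\begin{mainthm}[Theorem \ref{t:min}]\label{t:B}
Let $w\in\AS_n$ have minimal length in its class, with cycle types $(k_1,d_1),\dots,(k_l,d_l)$ listed by weakly increasing slope. Then
\[
\chi^{\bla}(T_w)=\sum_{\varnothing=\bla_0\subset\cdots\subset\bla_l=\bla}\ \prod_{a=1}^l\wt_{k_a,d_a}(\bla_a/\bla_{a-1}),
\]
where a weight is zero unless its diagram is of the kind allowed in Theorem \ref{t:A}.
\end{mainthm}

For an $m$-multipartition $\bmu$ of $n$, let $E(\bmu)$ be the $\otimes$-product of the elements $E_{\mu^{(i)}_j,\,i-1}$, arranged by decreasing slope and, for equal slopes, by decreasing length.

\begin{mainthm}[Theorem \ref{t:basis}]\label{t:C}
Over any commutative ring, and for any invertible parameters $q,u_1,\dots,u_m$, the elements $E(\bmu)$ form a basis of $\HH_{m,n}/[\HH_{m,n},\HH_{m,n}]$.
\end{mainthm}

Freeness of the cocenter is due to Hu and Shi. The point of Theorem \ref{t:C} is that this basis is covered by Theorem \ref{t:A}. For $m\ge3$ we do not give a product rule on the basis of \cite{HS} itself; the proof of Theorem \ref{t:C} expands it, without denominators, in the $E(\bmu)$. The ordering by slope was suggested by Negu\c t's bases for Verma modules of deformed $W$-algebras \cite{Neg}.

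Let $p_m(n)$ be the number of $m$-multipartitions of $n$, which is zero for $n<0$, and let $[r]=(q^r-q^{-r})/(q-q^{-1})$.

\begin{mainthm}[Theorem \ref{t:det}]\label{t:D}
The determinant of the character table is
\[
\det\big(\chi^{\bla}(E(\bmu))\big)_{\bla,\bmu}
=\pm\prod_{r,s\ge1}\Big([r]^m\prod_{1\le i<j\le m}(q^{r-s}u_i-q^{s-r}u_j)\Big)^{p_m(n-rs)} .
\]
\end{mainthm}

By Theorem \ref{t:C}, the same formula holds up to a unit for every integral basis of the cocenter, including that of \cite{HS}. It has the shape of a Kac determinant; compare \cite{Ohk}.

\subsection{Organization}
Section \ref{s:pre} sets up the combinatorics and a model for induced modules. The rule is proved in Section \ref{s:MN} and compared with known formulas in Section \ref{s:special}. Sections \ref{s:min}, \ref{s:basis} and \ref{s:det} prove Theorems \ref{t:B}, \ref{t:C} and \ref{t:D}.

\section{Preliminaries}\label{s:pre}

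Throughout, $R=\ZZ[q^{\pm1},u_1^{\pm1},\dots,u_m^{\pm1}]$, $\KK=\mathbb C(q,u_1,\dots,u_m)$ and $z=q-q^{-1}$. A \emph{step} is a pair $(k,d)$ with $k\ge1$ and $d\in\ZZ$. We always write
\[
g=\gcd(k,d),\qquad k=ge,\qquad d=gf .
\]
In particular $(g,e,f)=(k,1,0)$ when $d=0$.

\subsection{Multipartitions and their quotients}\label{ss:comb}
We follow \cite{Mac} for partitions, and write $\PP_{n,m}$ for the set of $m$-multipartitions of $n$. A \emph{generalized ribbon} is a skew diagram $\theta$ with no $2\times2$ block, and a \emph{ribbon} is a connected one. Let $cc(\theta)$ be the number of connected components of $\theta$, and let $ht(\theta)$ be the number of its nonempty rows minus $cc(\theta)$.

Call $\la/\nu$ \emph{$e$-tileable} if $\nu$ is obtained from $\la$ by successively removing ribbons with $e$ boxes. The parity of the sum of their heights does not depend on the choices, and defines $\sgn_e(\la/\nu)=\pm1$. The $e$-quotients of $\nu$ and $\la$ are then nested and give $e$ skew diagrams $\theta_1,\dots,\theta_e$.

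\begin{defn}
An $e$-tileable diagram is an \emph{$e$-fold generalized ribbon} if every $\theta_r$ is a generalized ribbon. We then put $cc_e=\sum_r cc(\theta_r)$ and $ht_e=\sum_r ht(\theta_r)$. An \emph{$e$-fold generalized multi-ribbon} is a skew multipartition all of whose components are $e$-fold generalized ribbons. We add $cc_e$ and $ht_e$, and multiply $\sgn_e$, over the components.
\end{defn}

The box in row $x$ and column $y$ of the $j$-th component has content $y-x$ and residue $u_jq^{2(y-x)}$. Let $\res(\bla/\bnu)$ be the product of the residues of all boxes. A ribbon with contents $a,\dots,a+e-1$ contributes $(u_jq^{2a+e-1})^e$. So for $e$-tileable diagrams $\res^{d/k}=\res^{f/e}$ is a Laurent monomial, which we take with coefficient $1$.

Put $\eta_0=1$, $\eta_r=zq^{r-1}$ for integers $r\ge1$, and $\eta_r=0$ for all other rational $r$. For $\nu\subset\la$ choose $l\ge l(\la)$ and set
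\begin{equation}\label{e:ab}
a_i=\nu_i-i+1,\qquad b_i=\la_i-i+1\qquad(1\le i\le l).
\end{equation}

\begin{lem}\label{l:little}
If $\la/\nu$ is an $e$-fold generalized ribbon, then
\[
\det\big(\eta_{(b_j-a_i)/e}\big)=\sgn_e(\la/\nu)\,q^{|\la/\nu|/e}(1-q^{-2})^{cc_e(\la/\nu)}(-q^{-2})^{ht_e(\la/\nu)} .
\]
Otherwise the determinant is zero.
\end{lem}
\begin{proof}
By the skew form of Littlewood's identity \cite[I.5, Example 24]{Mac}, $\det(h_{(b_j-a_i)/e})$ equals $\sgn_e(\la/\nu)\prod_r s_{\theta_r}$ if $\la/\nu$ is $e$-tileable, and is zero otherwise. Since $\sum_r\eta_rt^r=(1-q^{-1}t)/(1-qt)$, the map $h_r\mapsto\eta_r$ is evaluation at the alphabet $q-q^{-1}$. It sends $s_\theta$ to $q^{|\theta|}(1-q^{-2})^{cc(\theta)}(-q^{-2})^{ht(\theta)}$ if $\theta$ is a generalized ribbon, and to zero otherwise; see the proof of \cite[Lemma 3.1]{JL}.
\end{proof}

\subsection{Affine and cyclotomic Hecke algebras}
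The affine Hecke algebra $\AH_n$ is generated over $R$ by $T_1,\dots,T_{n-1}$ and commuting elements $X_1^{\pm1},\dots,X_n^{\pm1}$. The $T_p$ satisfy the braid relations, and
\[
T_p^2=zT_p+1,\qquad X_{p+1}=T_pX_pT_p,\qquad T_pX_t=X_tT_p\quad(t\ne p,p+1).
\]
Its quotient by $\prod_j(X_1-u_j)$ is $\HH_{m,n}$. In the notation of \cite{JL}, $g_1=X_1$ and $g_{p+1}=T_p$. By \cite{AK}, $\HH_{m,n}$ has the basis $X^\alpha T_w$ with $0\le\alpha_p<m$ and $w\in\mathfrak S_n$. Over $\KK$ it is split semisimple, with irreducible characters $\chi^{\bla}$ for $\bla\in\PP_{n,m}$.

The element $\pi=\pi_n=T_{n-1}\cdots T_1X_1$ satisfies $\pi T_{p+1}=T_p\pi$, and $\AH_n$ is generated by the $T_p$ and $\pi^{\pm1}$. We write $x\otimes y$ for the block embedding $\AH_a\otimes\AH_b\to\AH_{a+b}$, and $\equiv$ for congruence modulo commutators. For a step $(k,d)$ put
\[
E_{k,d}=T_{g-1}\cdots T_1\,\pi_k^d\in\AH_k .
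\]

\subsection{Induced modules}
Let $M_j$ be an $\AH_{n_j}$-module for $1\le j\le N$, and let $n=\sum n_j$. Denote by $M_1\circ\cdots\circ M_N$ the $\AH_n$-module induced from $M=M_N\otimes\cdots\otimes M_1$; note the order. A \emph{colouring} is a word $\bi=i_1\cdots i_n$ with $n_j$ letters equal to $j$. Let $w_{\bi}$ be the shortest permutation taking the weakly decreasing colouring to $\bi$, and put $[\bi;v]=T_{w_{\bi}}\otimes v$ for $v\in M$. The induced module is the direct sum of the spaces $[\bi;M]$. A superscript $(j)$ will indicate action on the factor $M_j$.

\begin{lem}\label{l:action}
We have $\pi[\bi;v]=[i_2\cdots i_ni_1;\pi^{(i_1)}v]$ and
\[
T_p[\bi;v]=\begin{cases}
[s_p\bi;v],& i_p>i_{p+1},\\
[s_p\bi;v]+z[\bi;v],& i_p<i_{p+1},\\
[\bi;T_t^{(j)}v],& i_p=i_{p+1}=j,\text{ and $i_p$ is the $t$-th letter $j$ of $\bi$.}
\end{cases}
\]
\end{lem}
\begin{proof}
The formula for $T_p$ is the usual action on minimal coset representatives. For $\pi$, let $j=i_1$ and $\bi'=i_2\cdots i_n$, and let the letters $j$ occupy the places $p,\dots,p'$ of the decreasing colouring. Then
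\[
T_{w_{j\bi'}}=(1\otimes T_{w_{\bi'}})T_1\cdots T_{p-1},\qquad
T_{w_{\bi'j}}=(T_{w_{\bi'}}\otimes1)T_{n-1}\cdots T_{p'} .
\]
Now $\pi(1\otimes T_{w_{\bi'}})=(T_{w_{\bi'}}\otimes1)\pi$ and $\pi T_1\cdots T_{p-1}=T_{n-1}\cdots T_pX_p$. Hence $\pi T_{w_{j\bi'}}=T_{w_{\bi'j}}\,T_{p'-1}\cdots T_pX_p$, and the last factor is $\pi^{(j)}$.
\end{proof}

A word $b$ in the $T_p^{\pm1}$ and $\pi^{\pm1}$, read from right to left, moves a colouring by transpositions and rotations. Recording only the moves that involve the colour $j$ alone gives a word $b_j$ on $n_j$ strands.

\begin{lem}\label{l:split}
Suppose that $b$ returns $\bi$ to itself, that each $T_p$ is applied when the current letters satisfy $i_p\ge i_{p+1}$, and that each $T_p^{-1}$ is applied when $i_p\le i_{p+1}$. Then $b$ is conjugate to $b_N\otimes\cdots\otimes b_1$.
\end{lem}
\begin{proof}
Take $M_j=\AH_{n_j}$, so that the induced module is $\AH_n$. Since $T_p^{-1}=T_p-z$, no extra term arises in Lemma \ref{l:action}. Thus $b\,T_{w_{\bi}}=T_{w_{\bi}}(b_N\otimes\cdots\otimes b_1)$.
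\end{proof}

For a composition $\beta=(\beta_1,\dots,\beta_l)$ of $g$, let $T_\beta$ be $T_{g-1}\cdots T_1$ with the factors $T_{\beta_1},T_{\beta_1+\beta_2},\dots$ omitted. The colouring $(1^{\beta_1}\cdots l^{\beta_l})^e$ gives
\begin{equation}\label{e:cable}
T_\beta\,\pi_k^d\equiv E_{e\beta_l,f\beta_l}\otimes\cdots\otimes E_{e\beta_1,f\beta_1}.
\end{equation}

\subsection{Skew modules and Shoji's elements}
In this subsection we work over $\KK$. The formal character of a finite-dimensional $\AH_n$-module records the generalized eigenvalues of $(X_1,\dots,X_n)$ with their multiplicities. We use two standard facts \cite{Gro,Vaz}: over an algebraic closure, the formal character determines the composition factors; and induction corresponds to the shuffle product of formal characters.

For $u\in\KK^\times$, the seminormal module $S^{\la/\nu}(u)$ of \cite{Ram2} has a basis indexed by the standard tableaux of shape $\la/\nu$. The element $X_p$ acts by $uq^{2a}$, where $a$ is the content of the box containing $p$. The action of $T_p$ involves only the boxes containing $p$ and $p+1$. Hence
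\begin{equation}\label{e:branch}
S^{\la/\kappa}(u)\big|_{\AH_a\otimes\AH_b}=\bigoplus_{|\nu/\kappa|=a}S^{\nu/\kappa}(u)\otimes S^{\la/\nu}(u).
\end{equation}
For $a\le b$, let $\Delta(a,b)$ be the one-dimensional $\AH_{b-a}$-module with $T_p=q$ and $X_p=uq^{2(a+p-1)}$. For $a>b$ put $\Delta(a,b)=0$. The next identity is a form of the determinantal formula of Tadi\'c and Lapid--M\'inguez \cite{LM}. We recall the lattice path proof.

\begin{lem}\label{l:JT}
With the notation \eqref{e:ab}, we have in the Grothendieck group
\[
[S^{\la/\nu}(u)]=\sum_{\sigma\in\mathfrak S_l}\sgn(\sigma)\,[\Delta(a_1,b_{\sigma(1)})\circ\cdots\circ\Delta(a_l,b_{\sigma(l)})].
\]
\end{lem}
\begin{proof}
Compare formal characters. A shuffle in the term $\sigma$ is a history of $l$ particles on $\ZZ$. The $i$-th particle goes from $a_i$ to $b_{\sigma(i)}$, one particle moves one unit to the right at each time, and the site it leaves is recorded. If two particles meet, exchange their futures at the first meeting. This preserves the record and reverses the sign. The remaining histories have $\sigma=1$ and are the standard tableaux of shape $\la/\nu$.
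\end{proof}

Define
\[
V^{\bla/\bnu}=S^{\la^{(1)}/\nu^{(1)}}(u_1)\circ\cdots\circ S^{\la^{(m)}/\nu^{(m)}}(u_m),\qquad
\xi_p[\bi;v]=u_{i_p}[\bi;v].
\]
The module $V^{\bla}=V^{\bla/\varnothing}$ has the formal character of the simple module of \cite{AK} indexed by $\bla$, so it is that module.

On $V^{\bla}$ the operators $\xi_p$ are Shoji's generators. Indeed, consider the tensor space $(\bigoplus_jV^{(j)})^{\otimes n}$ of \cite{SS,Sho}, with the action written as in \cite[Section 6]{JL} and no odd part. There $T_p$ and $\pi$ act by the formulas of Lemma \ref{l:action}, with $M_j=(V^{(j)})^{\otimes n_j}$ and $X_1=u_j$ on $M_j$. Each $M_j$ is a direct sum of modules $S^\la(u_j)$, and Shoji's $\xi_p$ acts by $u_j$ when the $p$-th factor lies in $V^{(j)}$.

A \emph{decorated word} on $n$ strands is a word in the $T_p^{\pm1},X_p^{\pm1},\xi_p$. Its trace on $V^{\bla/\bnu}$, where $|\bla/\bnu|=n$, is denoted by $\chi^{\bla/\bnu}$. We extend $\otimes$ to decorated words by shifting indices, and put $E^c_{k,d}=\xi_g^cE_{k,d}$.

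\section{Murnaghan--Nakayama rule of arbitrary slope}\label{s:MN}

\subsection{Murnaghan--Nakayama rule}
Three lemmas reduce the problem first to one cycle, then to one component, and finally to a determinant.

\begin{lem}\label{l:res}
For decorated words $x$ and $y$ on $a$ and $b$ strands, where $a+b=n=|\bla/\bka|$,
\[
\chi^{\bla/\bka}(x\otimes y)=\sum_{|\bnu/\bka|=a}\chi^{\bnu/\bka}(x)\,\chi^{\bla/\bnu}(y).
\]
\end{lem}
\begin{proof}
We may assume $a,b\ge1$. Filter $V^{\bla/\bka}$ by $\Sigma(\bi)=i_{a+1}+\cdots+i_n$. The $\xi_p$, and the $T_p$ with $p\ne a$, preserve $\Sigma$. The remaining generators of $\AH_a\otimes\AH_b$ are
\[
\pi'=\pi_a\otimes1=T_a^{-1}\cdots T_{n-1}^{-1}\pi,\qquad \pi''=1\otimes\pi_b=\pi T_1\cdots T_a
\]
and their inverses.

The element $\pi''$ carries the letter $i_{a+1}$ leftwards to the first place and then rotates it to the last place. Each use of a term $z[\bi;v]$ in Lemma \ref{l:action} replaces the carried letter by a smaller one. All such terms therefore lower $\Sigma$. The element $\pi'$ rotates $i_1$ to the last place and then carries it leftwards to place $a$. Here the extra terms occur when the carried letter meets a larger one, which replaces it. These terms also lower $\Sigma$. So $\pi'$ and $\pi''$ preserve the filtration, and by finite dimensionality so do their inverses.

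Let $a_j$ and $b_j$ count the letters $j$ in the first $a$ and the last $b$ places. On the associated graded space, $\pi'$ rotates the first $a$ letters and acts on the factor $j=i_1$ by $T_{a_j}^{-1}\cdots T_{n_j-1}^{-1}\pi=\pi_{a_j}\otimes1$. Similarly, $\pi''$ rotates the last $b$ letters and acts on the factor $j=i_{a+1}$ by $\pi T_1\cdots T_{a_j}=1\otimes\pi_{b_j}$. By \eqref{e:branch} and Lemma \ref{l:action}, the graded space is $\bigoplus_{\bnu}V^{\bnu/\bka}\otimes V^{\bla/\bnu}$, compatibly with all the $\xi_p$. Take traces.
\end{proof}

\begin{lem}\label{l:cycle}
Let $M_j$ be finite-dimensional $\AH_{k_j}$-modules over $\KK$, with $k_1+\cdots+k_N=k$ and $M_j=\KK$ when $k_j=0$. Assume that $N=m$ or $c=0$. The trace of $E^c_{k,d}$ on $M_1\circ\cdots\circ M_N$ is zero unless $e$ divides every $k_j$. If $k_j=eg_j$ and $s=\max\{j\mid g_j>0\}$, then
\[
z\tr(E^c_{k,d},M_1\circ\cdots\circ M_N)=u_s^c\prod_{j:\,g_j>0}z\tr(E_{eg_j,fg_j},M_j).
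\]
\end{lem}
\begin{proof}
Cut a colouring into blocks of length $g$, say $\bi=B_1\cdots B_e$, with indices modulo $e$. Then $\pi^d$ takes it to $B_{f+1}\cdots B_{f+e}$, and $T_{g-1}\cdots T_1$ changes only the first block. So $\bi$ contributes to the trace only if $B_{f+t}=B_t$ for $2\le t\le e$. Since $\gcd(e,f)=1$, these equations are all but one of the edges of a cycle through $\ZZ/e\ZZ$. Hence all blocks equal one word $B$, and $\pi^d$ fixes $\bi$.

Now apply $T_1,T_2,\dots,T_{g-1}$ in turn. If $T_p$ is the first to exchange unequal letters, then place $p$ is changed and is never touched again. Such terms do not contribute. Therefore $B$ is weakly increasing, so $B=1^{g_1}\cdots N^{g_N}$ and $k_j=eg_j$.

For this single colouring, $\pi^d$ acts on $M_j$ by $\pi^{fg_j}$. Each strict ascent of $B$ gives a factor $z$. The other $T_p$ act on $M_j$ by $T_{g_j-1}\cdots T_1$, and $\xi_g$ acts by $u_s$. The number of strict ascents is one less than the number of nonzero $g_j$.
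\end{proof}

Given $(e,f)$, define for $a,b\in\ZZ$
\begin{equation}\label{e:G}
G_u(a,b)=\begin{cases}\eta_r\,(uq^{a+b-1})^{fr},& b-a=er\text{ with }r\in\ZZ_{\ge0},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{l:one}
If $|\la/\nu|=k$, then
\[
z\tr(E_{k,d},S^{\la/\nu}(u))=\det\big(G_u(a_i,b_j)\big)=\res(\la/\nu)^{f/e}\det\big(\eta_{(b_j-a_i)/e}\big),
\]
where residues are taken with parameter $u$, and the right side is read as zero when its determinant vanishes.
\end{lem}
\begin{proof}
On $\Delta(a,b)$ with $a<b$, the element $\pi$ acts by $q^{b-a-1}\cdot uq^{2a}=uq^{a+b-1}$. So if $b-a=er>0$, then $zE_{er,fr}$ acts by $G_u(a,b)$. The first equality follows from Lemmas \ref{l:JT} and \ref{l:cycle}.

For the second, note that $(uq^{a+b-1})^{fr}=(u^{b-a}q^{b(b-1)-a(a-1)})^{f/e}$. The product of these factors over the pairs $(a_i,b_{\sigma(i)})$ does not depend on $\sigma$, and it equals $\res(\la/\nu)^{f/e}$.
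\end{proof}

From now on we put $\wt^c_{k,d}(\bla/\bnu)=0$ unless $\bla/\bnu$ is an $e$-fold generalized multi-ribbon with $k$ boxes.

\begin{thm}\label{t:MN}
Let $|\bla/\bka|=n$, and let $h$ be a decorated word on $n-k$ strands. Then
\[
\chi^{\bla/\bka}(h\otimes E^c_{k,d})=\sum_{\bka\subset\bnu\subset\bla}\wt^c_{k,d}(\bla/\bnu)\,\chi^{\bnu/\bka}(h).
\]
\end{thm}
\begin{proof}
By Lemma \ref{l:res}, it suffices to show that $\chi^{\bla/\bnu}(E^c_{k,d})=\wt^c_{k,d}(\bla/\bnu)$ when $|\bla/\bnu|=k$. Apply Lemma \ref{l:cycle} to $V^{\bla/\bnu}$, and then Lemmas \ref{l:one} and \ref{l:little} to each nonempty component. The trace vanishes unless $\bla/\bnu$ is an $e$-fold generalized multi-ribbon. In that case
\[
z\,\chi^{\bla/\bnu}(E^c_{k,d})=u_s^c\,\res(\bla/\bnu)^{f/e}\sgn_e(\bla/\bnu)\,q^g(1-q^{-2})^{cc_e(\bla/\bnu)}(-q^{-2})^{ht_e(\bla/\bnu)} .
\]
Dividing by $z=q(1-q^{-2})$ gives \eqref{e:wt}.
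\end{proof}

Iteration gives the tableau form of the rule.

\begin{cor}\label{c:chain}
If $k_1+\cdots+k_l=|\bla/\bka|$, then
\[
\chi^{\bla/\bka}(E^{c_1}_{k_1,d_1}\otimes\cdots\otimes E^{c_l}_{k_l,d_l})
=\sum_{\bka=\bla_0\subset\cdots\subset\bla_l=\bla}\ \prod_{a=1}^l\wt^{c_a}_{k_a,d_a}(\bla_a/\bla_{a-1}).
\]
\end{cor}

\subsection{An example}
Let $m=2$ and $(k,d)=(4,2)$. Then $g=e=2$ and $E^c_{4,2}=\xi_2^cT_1(T_3T_2T_1X_1)^2$. Some of its character values are
\[
\begin{array}{c|cccc}
\bla&((4),\varnothing)&((2,2),\varnothing)&((2),(1,1))&((3),(1))\\ \hline
\chi^{\bla}(E^c_{4,2})&q^7u_1^{c+2}&z\,u_1^{c+2}&-z\,u_1u_2^{c+1}&0
\end{array}
\]
The second diagram is a $2\times2$ block, which is excluded at slope zero. Here it is allowed, since its $2$-quotient consists of two single boxes. The value can be checked directly. On this module $X_1=\xi_2=u_1$, $T_3=T_1$ and $(T_1T_2T_1)^2=1$, so the trace is $u_1^{c+2}\tr T_1=zu_1^{c+2}$.

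\section{Special cases of the Murnaghan--Nakayama rule}\label{s:special}

\subsection{Slope zero}
For $d=0$ the element $E^c_{k,0}=\xi_k^cT_{k-1}\cdots T_1$ is Shoji's cycle. Since $e=1$, the weight becomes
\[
\frac{q^k}{q-q^{-1}}\,u_s^c\,(1-q^{-2})^{cc(\bla/\bnu)}(-q^{-2})^{ht(\bla/\bnu)} .
\]
This is the weight in \cite[Corollary 3.4]{JL}.\footnote{In \cite{JL} the cycles of the $r$-th component are defined with $\xi^{r-1}$, while the weight contains $u_s^r$. The two exponents must agree, as the case $n=1$ shows.} These weights are matrix entries of multiplication by symmetric functions \cite[Theorem 3.3]{JL}, so cycles of slope zero may be removed in any order.

\subsection{Coprime steps}\label{ss:coprime}
If $\gcd(k,d)=1$, then $e=k$, and $\bla/\bnu$ must be one connected ribbon. If it lies in component $s$ and has smallest content $a$, its weight is
\[
(-1)^{ht(\bla/\bnu)}\,u_s^{c+d}\,q^{d(2a+k-1)} .
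\]
For $d=1$ and $c=0$ this is the weight $\Delta^{(1)}$ of \cite[Theorem 2.17]{HR}. For $k=n$ and $c=0$ it is the familiar value of a character on a power of a root of the full twist; compare \cite{Jon,BM}.

\subsection{A L\"ubeck--Prasad--Adin--Roichman-type formula}
Let $\psi^\la$ be the irreducible character of the Hecke algebra of $\mathfrak S_{mn}$ indexed by $\la\vdash mn$, and let $C(\la)$ be the sum of the contents of $\la$.

\begin{cor}
If $\la$ has empty $m$-core and $m$-quotient $\bla$, then for $\mu\vdash n$
\[
\psi^\la\big(T_\mu\,(T_{mn-1}\cdots T_1)^n\big)=\sgn_m(\la)\,q^{2C(\la)/m}\,\chi^{\bla}(T_\mu).
\]
\end{cor}
\begin{proof}
Use \eqref{e:cable} with $(g,e,f)=(n,m,1)$, and apply Corollary \ref{c:chain} with one component and $u_1=1$. Signs and residues are multiplicative along each chain. The remaining factors are the slope zero weights of the corresponding chain of $m$-quotients.
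\end{proof}

At $q=1$ this is the identity of \cite{LP,AR}. It is a form of the cabling formula of Rosso and Jones \cite{RJ,MM}. We record it because it supplies, for generic $q$ and $u_j^m=1$, the interpretation as a character value requested at the end of \cite[Section 7]{JL}.

\section{Application I: minimal length elements}\label{s:min}

Let $\AS_n$ be the group of bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. It is generated by $s_1,\dots,s_{n-1}$ and $\rho:i\mapsto i-1$. The length $\ell(w)$ counts the inversions, that is, the pairs $i<j$ with $w(i)>w(j)$, up to translation by $n$. A word in the $s_p$ and $\rho^{\pm1}$ representing $w$ is \emph{reduced} if it has exactly $\ell(w)$ letters $s_p$. Substituting $T_p$ for $s_p$ and $\pi$ for $\rho$ in a reduced word gives the basis $T_w$ of $\AH_n$. Substituting $T_p^{-1}$ and $\pi$ gives a second basis $T_w^-$. The two are exchanged by the ring automorphism that inverts $q$ and the $T_p$ and fixes $\pi$.

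A cycle of $w$ modulo $n$ has \emph{type} $(k,d)$ if it has length $k$ and $w^k(i)=i-dn$ on it. Conjugacy classes correspond to multisets of types. We use the following theorem of He and Nie \cite{HN}.
\begin{itemize}
\item[(HN1)] Every $w$ can be taken to an element of minimal length in its class by successive conjugations by affine simple reflections, none of which increases the length.
\item[(HN2)] If $w$ and $w'$ have minimal length in the same class, then $T_w\equiv T_{w'}$, and hence also $T_w^-\equiv T_{w'}^-$.
\end{itemize}
Put $E^-_{k,d}=T_{g-1}^{-1}\cdots T_1^{-1}\pi_k^d$. The next two propositions are explicit forms of the description of the affine cocenter in \cite{HN2,GN}. We prove them in the conventions needed here.

\begin{prop}\label{p:min}
Let $w$ have minimal length in its class, with cycle types $\sfs_1,\dots,\sfs_l$ listed by weakly increasing slope. Then
\[
T_w\equiv E_{\sfs_1}\otimes\cdots\otimes E_{\sfs_l},\qquad T_w^-\equiv E^-_{\sfs_l}\otimes\cdots\otimes E^-_{\sfs_1}.
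\]
In particular, $E_{\sfs}\otimes E_{\sft}\equiv E_{\sft}\otimes E_{\sfs}$ if $\sfs$ and $\sft$ have the same slope.
\end{prop}
\begin{proof}
Write $\sfs_a=(k_a,d_a)=g_a(e_a,f_a)$. Choose $\vartheta_a\in(0,1/n)$ with pairwise irrational differences, and a sufficiently small $\epsilon>0$. The set
\[
P_a=\{\vartheta_a+j/e_a+t\epsilon\mid j\in\ZZ,\ 1\le t\le g_a\}
\]
has $k_a$ points in each period of length $1$. Number it increasingly by $\ZZ$, giving the number $1$ to its first positive point. Let $w_0$ act on $P_a$ as $s_{g_a-1}\cdots s_1\rho^{d_a}\in\AS_{k_a}$. This is one cycle of type $\sfs_a$, and it moves each point by $-d_a/k_a+O(\epsilon)$. Numbering $\bigsqcup_aP_a$ in the same way makes $w_0$ an element of the class of $w$. Distances between different sets $P_a$ stay bounded away from zero as $\epsilon\to0$. Hence:
\begin{itemize}
\item[$(*)$] if $x\in P_a$ and $y\in P_b$, with $x<y$ and $a\ne b$, form an inversion of $w_0$, then $\sfs_b$ has strictly larger slope than $\sfs_a$.
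\end{itemize}

We check that $w_0$ has minimal length. For an element of the class, let $I_{ab}$ count the inversions whose left member is in cycle $a$ and whose right member is in cycle $b$. For $a\ne b$, the difference $I_{ab}-I_{ba}$ is the signed number of crossings of the two cycles in any word. It is invariant under conjugation, because the crossings in a conjugating word and in its inverse cancel. By $(*)$, the element $w_0$ attains the lower bound $|I_{ab}-I_{ba}|$ for $I_{ab}+I_{ba}$.

Next, $\rho^d\in\AS_k$ has $g$ cycles, and multiplication by a reflection changes the number of cycles by one. So a single cycle of type $(k,d)$ has at least $g-1$ inversions. The element $w_0$ attains this bound too.

By (HN2) we may therefore take $w=w_0$. In a reduced word, the crossings are exactly the inversions. By $(*)$, Lemma \ref{l:split} applies to $T_{w_0}$ if $P_a$ has colour $l+1-a$, and to $T_{w_0}^-$ if $P_a$ has colour $a$. The word recorded by $P_a$ is a reduced word for $s_{g_a-1}\cdots s_1\rho^{d_a}$, so it gives $E_{\sfs_a}$ or $E^-_{\sfs_a}$ respectively. The last assertion holds because types of equal slope could be listed in any order.
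\end{proof}

Together with Corollary \ref{c:chain}, this proves Theorem \ref{t:B}, for skew diagrams as well.

\begin{thm}\label{t:min}
For $w\in\AS_n$ as in Proposition \ref{p:min} and $|\bla/\bka|=n$,
\[
\chi^{\bla/\bka}(T_w)=\sum_{\bka=\bla_0\subset\cdots\subset\bla_l=\bla}\ \prod_{a=1}^l\wt_{\sfs_a}(\bla_a/\bla_{a-1}).
\]
\end{thm}

Order the steps first by slope and then by $k$. Call a product $E_{\sfs_l}\otimes\cdots\otimes E_{\sfs_1}$ \emph{ordered} if $\sfs_1\le\cdots\le\sfs_l$. A \emph{positive word of type $(k,d)$} is a word in $T_1^{\pm1},\dots,T_{k-1}^{\pm1}$ and $\pi_k$ with $d$ letters $\pi_k$. For example, each $X_p\in\AH_k$ is a positive word of type $(k,1)$.

\begin{prop}\label{p:span}
Modulo commutators, a positive word of type $(k,d)$ is a $\ZZ[z]$-linear combination of ordered products whose steps have nonnegative slopes and sum to $(k,d)$. In each of them $\sfs_1\le(k,d)$.
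\end{prop}
\begin{proof}
For $w\in\AS_k$ put $\delta(w)=\max_i(\lceil w(i)/k\rceil-\lceil i/k\rceil)$. For $h\in\AH_k$, let $\delta(h)$ be the maximum of $\delta$ on the support of $h$ in the basis $T_w^-$. Multiplication on either side by $T_1^{\pm1},\dots,T_{k-1}^{\pm1}$ or $\pi$ does not raise $\delta$, and multiplication by $\pi^{-1}$ raises it by at most one. Call $h$ \emph{bounded} if $\sup_{N\ge1}\delta(h^N)<\infty$. Positive words are bounded, and so are conjugates of bounded elements. If $T_w^-$ is bounded, then all cycles of $w$ have nonnegative slope. Indeed, $w^N$ lies in the support of $(T_w^-)^N$, as one sees at $q=1$.

Let $\mathcal C$ be the set of combinations of the $T_w^-$ whose coefficients are polynomials in $-z$ with nonnegative integer coefficients. Since $T_p^{-2}=1-zT_p^{-1}$, the set $\mathcal C$ is closed under multiplication, and no cancellation occurs in it. So if $h\in\mathcal C$ is bounded, then $T_w^-$ is bounded for each $w$ in its support.

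Using $T_p=T_p^{-1}+z$, we may assume that the given word involves only the $T_p^{-1}$ and $\pi$. It is then a combination of bounded elements $T_w^-$. Suppose that $w$ is not of minimal length. By (HN1), there are $w'$ of the same length and a simple reflection $s$ such that $T_w^-$ is conjugate to $T_{w'}^-$ and $\ell(sw's)=\ell(w')-2$. Then $T_w^-$ is conjugate to
\[
T^-_{sw's}(T_s^-)^2=T^-_{sw's}-zT^-_{sw'}\in\mathcal C .
\]
Both terms are bounded and shorter. By induction and Proposition \ref{p:min}, the word is congruent to a combination of products of elements $E^-_{\sfs}$ with weakly decreasing nonnegative slopes. The degree in $\pi$ is preserved throughout.

Finally, $E^-_{ge,gf}=\sum_\beta(-z)^{l(\beta)-1}T_\beta\pi^{gf}$, summed over the compositions $\beta$ of $g$. By \eqref{e:cable}, each term is congruent to a multiple of a product of elements $E_{\sfs}$ of slope $f/e$. Factors of equal slope can be reordered by Proposition \ref{p:min}. The last assertion holds because $\sfs_1$ has slope at most $d/k$ and length at most $k$.
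\end{proof}

\section{Application II: an integral character table}\label{s:basis}

In this section all steps have $d\ge0$. For $\alpha\in\ZZ_{\ge0}^k$ put $D(\alpha)=T_{k-1}\cdots T_1X^\alpha$. We first write $E_{k,d}$ in this form. Such elements, and relation \eqref{e:skein} below, are familiar from the elliptic Hall algebra; see \cite{GN}.

\begin{lem}\label{l:JM}
The element $E_{k,d}$ is conjugate to $D(\alpha)$, where $\alpha_1+\cdots+\alpha_j=\lceil jd/k\rceil$ for all $j$.
\end{lem}
\begin{proof}
Let $\bar\rho=s_{k-1}\cdots s_1$ and $\gamma=s_{g-1}\cdots s_1$ in $\mathfrak S_k$. Lemma \ref{l:action} with all $n_j=1$ gives $\pi T_v=T_{\bar\rho v}X_{v^{-1}(1)}$ for $v\in\mathfrak S_k$. Hence
\[
\pi^dT_v=T_{\bar\rho^dv}X^\alpha,\qquad \alpha_j=\#\{1\le t\le d\mid t\equiv v(j)\bmod k\}.
\]
Cut $\{1,\dots,k\}$ into $e$ blocks of length $g$. The permutation $w=\gamma\bar\rho^d$ lowers the block number by $f$ modulo $e$. It keeps the place within the block, except that on arrival in the first block the place drops by one modulo $g$. So $w$ is a $k$-cycle. Choose $v(j)=w^{k-j}(k)$. Then $v(k)=k$ and $wv=v\bar\rho$.

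Put $x=\bar\rho^dv$. As $j$ decreases from $k$ to $1$, the values $x(j)$ visit the first block in the order $g,g-1,\dots,1$. Thus $x^{-1}(1)<x^{-1}(i)$ for $2\le i\le g$, which gives $T_\gamma T_x=T_{\gamma x}=T_{v\bar\rho}$. Since $v(k)=k$, this equals $T_vT_{\bar\rho}$. Therefore $E_{k,d}T_v=T_vD(\alpha)$.

The block number of $v(j)$ is $jf$ modulo $e$. Consequently
\[
\alpha_j=\#\{1\le t\le f\mid t\equiv jf\bmod e\}=\lceil jf/e\rceil-\lceil(j-1)f/e\rceil .\qedhere
\]
\end{proof}

For $\bmu\in\PP_{n,m}$, the element $E(\bmu)$ is the ordered product with steps $(\mu^{(i)}_j,i-1)$. These are exactly the ordered products on $n$ strands all of whose steps satisfy $0\le d<m$. By Lemma \ref{l:JM}, each is conjugate to a member of the Ariki--Koike basis.

\begin{thm}\label{t:basis}
The elements $E(\bmu)$, $\bmu\in\PP_{n,m}$, form an $R$-basis of $F_n=\HH_{m,n}/[\HH_{m,n},\HH_{m,n}]$. The same holds after any base change from $R$.
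\end{thm}
\begin{proof}
The block embedding induces a map $F_a\times\AH_b/[\AH_b,\AH_b]\to F_{a+b}$. For a step $\sfs$, let $F_n(<\sfs)$ be spanned by the classes $h\otimes E_{\sft}$ with $\sft<\sfs$ and $h$ arbitrary. Proposition \ref{p:span} gives
\begin{equation}\label{e:lower}
h\otimes y\in F_n(<\sfs)\quad\text{for every positive word $y$ of type less than $\sfs$.}
\end{equation}
We establish two straightening rules.

\smallskip
\noindent\emph{Rule 1. If $\sft<\sfs$, then $h\otimes E_{\sft}\otimes E_{\sfs}\in F_n(<\sfs)$.}
For equal slopes, exchange the two factors by Proposition \ref{p:min}. Otherwise $E_{\sft}\otimes E_{\sfs}$ is a positive word of type $\sft+\sfs$, whose slope is less than that of $\sfs$. Then \eqref{e:lower} applies.

\smallskip
\noindent\emph{Rule 2. If $\sfs=(k,d)$ with $d\ge m$, then $h\otimes E_{\sfs}\in F_n(<\sfs)$.}
Let $\epsilon_i$ be the $i$-th unit vector. Moving one factor $X_i$ cyclically to the left and using $X_iT_i=(T_i-z)X_{i+1}$, we get
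\begin{equation}\label{e:skein}
D(\alpha+\epsilon_i)\equiv D(\alpha+\epsilon_{i+1})-z\,D(\alpha_1,\dots,\alpha_i)\otimes D(\alpha_{i+1}+1,\alpha_{i+2},\dots,\alpha_k).
\end{equation}
Start with $D(d,0,\dots,0)$. For $i=1,2,\dots,k-1$ in turn, use \eqref{e:skein} to lower the $i$-th partial sum of the exponents from $d$ to $\lceil id/k\rceil$. All exponents remain nonnegative. In each correction term, the right factor has type $(k-i,d')$ with $d'\le d-id/k$, and this type is less than $\sfs$. By Lemma \ref{l:JM} and \eqref{e:lower},
\begin{equation}\label{e:HR}
h\otimes E_{\sfs}-h\otimes D(d,0,\dots,0)\in F_n(<\sfs).
\end{equation}

Put $C_j=T_{n-1}\cdots T_j$. Then $h\otimes D(d,0,\dots,0)$ lies in $C_j\HH_{m,j}$ for $j=n-k+1$. The Ariki--Koike basis and the identity $X_j^aT_{j-1}=T_{j-1}X_{j-1}^a+z\sum_{t=1}^aX_{j-1}^{a-t}X_j^t$ give
\[
\HH_{m,j}=\sum_{0\le a<m}\HH_{m,j-1}X_j^a+\HH_{m,j-1}T_{j-1}\HH_{m,j-1},
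\]
where the last term is absent for $j=1$. The element $C_j$ commutes with $\HH_{m,j-1}$. So, modulo commutators,
\[
C_j\HH_{m,j}\subset\sum_{0\le a<m}\HH_{m,j-1}C_jX_j^a+C_{j-1}\HH_{m,j-1}.
\]
Iterating, $h\otimes D(d,0,\dots,0)$ is congruent to a sum of elements $h'\otimes D(a,0,\dots,0)$ whose right factor has type $(k',a)$ with $k'\ge k$ and $a<m$. Since $a/k'<d/k$, Rule 2 follows from \eqref{e:lower} and \eqref{e:HR}.

\smallskip
By the Ariki--Koike basis and Proposition \ref{p:span}, every $F_n$ is spanned by products $E_{\sfs_l}\otimes\cdots\otimes E_{\sfs_1}$. Order these lexicographically by $(\sfs_1,\sfs_2,\dots)$. This is a well-order, because $l\le n$ and the steps with $k\le n$ and $d\ge0$ are well-ordered. Suppose that a product is not of the form $E(\bmu)$. Then for some $i$, either $\sfs_{i+1}<\sfs_i$ or $\sfs_i$ has $d\ge m$. Apply Rule 1 or Rule 2 to $E_{\sfs_l}\otimes\cdots\otimes E_{\sfs_i}$, and expand the new left factors as products. Every resulting term has the same $\sfs_1,\dots,\sfs_{i-1}$ and a smaller $\sfs_i$. Hence the $E(\bmu)$ span $F_n$.

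By split semisimplicity, $\dim\KK\otimes_RF_n=|\PP_{n,m}|$. So the $E(\bmu)$ are also linearly independent. The last assertion holds because the cocenter commutes with base change.
\end{proof}

Thus every $h\in\HH_{m,n}$ has unique coefficients $c_{h,\bmu}\in R$ such that $\chi^{\bla}(h)=\sum_{\bmu}c_{h,\bmu}\chi^{\bla}(E(\bmu))$ for all $\bla$. The values on the right are given by Corollary \ref{c:chain}.

\section{Application III: the determinant of the character table}\label{s:det}

Write $p=p_m$, and put
\[
\mathcal D_n=\det\big(\chi^{\bla}(E(\bmu))\big)_{\bla,\bmu\in\PP_{n,m}},\qquad
\Pi_n=\prod_{r,s\ge1}\prod_{i<j}(q^{r-s}u_i-q^{s-r}u_j)^{p(n-rs)} .
\]
By Corollary \ref{c:chain}, $\mathcal D_n\in\ZZ[q^{\pm1}][u_1,\dots,u_m]$. The determinantal form of the weights detects its linear factors.

\begin{lem}\label{l:div}
Let $i\ne j$, $c\ge0$ and $\varepsilon=u_j-q^{2c}u_i$. Then $\varepsilon$ divides $\mathcal D_n$ at least $\sum_{s\ge1}p(n-s(s+c))$ times.
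\end{lem}
\begin{proof}
Choose $L_1,\dots,L_m\ge n$ with $L_j=L_i+c$. Let $U$ be the free $(\mathbb Q\otimes R)$-module on vectors $x_{t,a}$, where $1\le t\le m$ and $a>-L_t$. We call $t$ the colour. In $\bigwedge U$ put
\[
|\bla\rangle=\bigwedge_{t=1}^m\ \bigwedge_{b=1}^{L_t}x_{t,\,\la^{(t)}_b-b+1}.
\]
To a step $(k,d)$ and a formal variable $\tau$, attach the operator
\[
Gx_{t,a}=\sum_{r\ge0}\tau^r\,G_{u_t}(a,a+er)\,x_{t,a+er},
\]
with $G_u$ as in \eqref{e:G}. By Lemmas \ref{l:cycle} and \ref{l:one}, the coefficient of $\tau^g$ in $(\bigwedge G)|\bnu\rangle$ is $z\sum_{\bla}\chi^{\bla/\bnu}(E_{k,d})|\bla\rangle$. Regard a column of the table as the vector $\Psi_{\bmu}=\sum_{\bla}\chi^{\bla}(E(\bmu))|\bla\rangle$. By Lemma \ref{l:res}, $z^{l(\bmu)}\Psi_{\bmu}$ is a coefficient of $(\bigwedge\Gamma)|\varnothing\rangle$, where $\Gamma$ is a product of operators $G$ with independent formal variables.

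Let $\mathsf N$ send $x_{i,a}$ to $x_{j,a-c}$ and kill the other colours. Then $\mathsf N$ commutes with $\Gamma$ modulo $\varepsilon$. Extend $\mathsf N$ to $\bigwedge U$ as a derivation. Since $\mathsf N^2=0$ on $U$, we have $\bigwedge(1+y\mathsf N)=\sum_sy^s\mathsf N^s/s!$. Apply this operator to $(\bigwedge\Gamma)|\varnothing\rangle$. Only the factors of colour $i$ change, and they become
\[
\Gamma x_{i,a}+y\,\Gamma x_{j,a-c}+y\,\varepsilon\,v_a\qquad(-L_i<a\le0)
\]
for some vectors $v_a$. The middle term can be dropped, since $\Gamma x_{j,a-c}$ is another factor of the same wedge product. So the coefficient of $y^s$ is divisible by $\varepsilon^s$. As $z$ is prime to $\varepsilon$, we conclude that
\begin{equation}\label{e:vanish}
\varepsilon^s\text{ divides }\mathsf N^s\Psi_{\bmu}\quad\text{for all $s$ and $\bmu$.}
\end{equation}

It remains to find the rank of $\mathsf N^s$ on the $\mathbb Q$-span $\mathcal F$ of the $|\bla\rangle$ with $\bla\in\PP_{n,m}$. Give $x_{t,a}$ the degree $a+L_t$. The operator $\mathsf N$ and its transpose generate an action of $\mathfrak{sl}_2$ that preserves the degree. Fix the total degree, the number of factors of each colour other than $i$ and $j$, and the total number of factors of colours $i$ and $j$, all as in $\mathcal F$. This gives a finite-dimensional $\mathfrak{sl}_2$-module whose weight space of weight $c$ is $\mathcal F$. Since $c\ge0$, the operator $\mathsf N^s$ maps $\mathcal F$ onto the space of weight $c+2s$.

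The latter space is spanned by wedges with $L_i-s$ factors of colour $i$ and $L_j+s$ factors of colour $j$. The least degree of such a wedge exceeds that of $|\varnothing\rangle$ by $s(s+c)$. Hence $\mathsf N^s$ has rank $p(n-s(s+c))$ on $\mathcal F$.

Choose a basis of $\mathcal F$ adapted to the increasing chain $\ker\mathsf N^s$. This changes the table by an invertible rational row operation. By \eqref{e:vanish}, for every $s$ the last $p(n-s(s+c))$ rows are then divisible by $\varepsilon^s$. Summing over $s$ proves the lemma.
\end{proof}

\begin{thm}\label{t:det}
We have $\displaystyle\mathcal D_n=\pm\,\Pi_n\prod_{r,s\ge1}[r]^{\,m\,p(n-rs)}$.
\end{thm}
\begin{proof}
For fixed $i$ and $r$, exactly $p(n-rs)$ multipartitions in $\PP_{n,m}$ have at least $s$ parts equal to $r$ in the $i$-th component. So the total number of such parts is $\sum_sp(n-rs)$. The column $\bmu$ is homogeneous in the $u_j$ of degree $\sum_i(i-1)l(\mu^{(i)})$. Hence $\mathcal D_n$ is homogeneous of degree $\binom m2\sum_{r,s}p(n-rs)$, which is the degree of $\Pi_n$. By Lemma \ref{l:div},
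\[
\mathcal D_n=A(q)\,\Pi_n
\]
for a Laurent polynomial $A(q)$.

Let $R'$ be obtained from $R$ by inverting $u_j-q^{2c}u_i$ for all $i\ne j$ and $|c|<n$. By \cite{DR} or \cite[Theorem 1.1]{DM}, over $R'$ the algebra $\HH_{m,n}$ is Morita equivalent to
\[
\bigoplus_{n_1+\cdots+n_m=n}\HH(\mathfrak S_{n_1})\otimes\cdots\otimes\HH(\mathfrak S_{n_m}),
\]
a sum of tensor products of Hecke algebras of type $A$. Through the Hattori--Stallings trace, a Morita equivalence identifies the cocenters and matches the characters of corresponding modules. So the determinants of the two character tables, taken on bases of the cocenters, agree up to a unit of $R'$.

In type $A$ such a basis is formed by the $T_\mu$, by Theorem \ref{t:basis} with $m=1$. By Ram's Frobenius formula \cite{Ram1}, the column of $T_\mu$ is the Schur expansion of $\prod_a\tilde q_{\mu_a}$, where
\[
1+z\sum_{r\ge1}\tilde q_rt^r=H(qt)/H(q^{-1}t),\qquad H(t)=\sum_{r\ge0}h_rt^r .
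\]
Thus $\tilde q_r$ is $[r]h_r$ plus a polynomial in $h_1,\dots,h_{r-1}$. The transition from products of the $\tilde q_r$ to products of the $h_r$ is therefore triangular, and the transition from the latter to Schur functions is unimodular. This remains true with $m$ sets of variables. So the table of the direct sum has determinant $\pm B(q)$, where
\[
B(q)=\prod_{\bmu\in\PP_{n,m}}\prod_{i,a}[\mu^{(i)}_a]=\prod_{r,s\ge1}[r]^{\,m\,p(n-rs)} .
\]
Since $\Pi_n$ is a unit of $R'$, so is $A(q)/B(q)$. This quotient does not involve the $u_j$, so it equals $\pm q^b$ for some $b\in\ZZ$.

Finally, the substitution $q\mapsto-q^{-1}$ fixes $z$. It therefore preserves the defining relations and the words $E(\bmu)$, and so permutes the rows of the table. It also preserves $\Pi_n$ and $B(q)$ up to sign. Hence $b=0$.
\end{proof}

\begin{exmp}
For $m=n=2$ the table is
\[
\begin{array}{c|ccccc}
&1&T_1&X_1&T_1X_1&X_1X_2\\ \hline
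((2),\varnothing)&1&q&u_1&qu_1&q^2u_1^2\\
((1,1),\varnothing)&1&-q^{-1}&u_1&-q^{-1}u_1&q^{-2}u_1^2\\
(\varnothing,(2))&1&q&u_2&qu_2&q^2u_2^2\\
(\varnothing,(1,1))&1&-q^{-1}&u_2&-q^{-1}u_2&q^{-2}u_2^2\\
((1),(1))&2&z&u_1+u_2&0&2u_1u_2
\end{array}
\]
Its determinant is $\pm[2]^2(u_1-u_2)^2(qu_1-q^{-1}u_2)(q^{-1}u_1-qu_2)$.
\end{exmp}

\begin{rem}
The multiple bitrace of \cite[Section 8]{JL} is the form $(x,y)\mapsto\sum_{\bla}\chi^{\bla}(x)\chi^{\bla}(y)$. Its Gram determinant on the basis $E(\bmu)$ is therefore $\mathcal D_n^2$. Also, $\mathcal D_n$ vanishes at a specialization in a field exactly when Ariki's semisimplicity criterion \cite{Ari} fails. Theorem \ref{t:det} gives the order of vanishing along each component of that locus.
\end{rem}

\end{document}
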